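# Exact Nonlinear Love Waves in Incompressible Hyperelastic Media: Existence at Every Admissible Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic shear waves of permanent form are studied in an incompressible generalized neo-Hookean layer bonded to a half-space. For arbitrary smooth strain energy densities with $W''>0$, it is proved that the full nonlinear equations have a Love wave of speed $v$ if and only if $c_1<|v|<c_2$. Necessity holds at any amplitude. Existence holds at every speed in this range, including the dense set of speeds at which infinitely many harmonics resonate. The waves are smooth in each medium and decay exponentially with depth. They are obtained by a Nash–Moser iteration for a set of amplitudes of density one at zero, and their nonlinear dispersion relation is found with an error bound.

## 1 Introduction

Shear waves guided by a surface layer arise in seismology, in acoustic devices, and in the testing of rubbers and soft tissues. The basic example is the Love wave [1], a horizontally polarized wave that oscillates in a layer and decays in the half-space below it. If $c_1$ and $c_2$ are the shear speeds of the layer and the half-space, a linear Love wave of phase speed $v$ exists exactly when
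$$c_1<|v|<c_2. \tag{1.1}$$

McAdam, Opoku Agyemang and Cheviakov [2] derived the equation for finite shear displacements in a generalized neo-Hookean solid and specialized it to the cubic Yeoh model. In their simulations, interface and surface waves generally obeyed (1.1). That work does not establish that the nonlinear equation has any Love wave of permanent form, or which speeds such a wave can have.

Most earlier work on nonlinear Love waves is asymptotic [3–6], with third- and fifth-harmonic resonances of guided shear waves requiring separate expansions [7]. Rodrigues Ferreira, Boulanger and Destrade [8] found exact finite-amplitude Love waves in materials for which the shear wave equation remains linear. Existence theorems are also known for quasilinear optical waveguides, with delta-function coefficients [9], or with a specially tuned medium whose nonlinearity is confined to the region where the profile equation is elliptic [10]. These do not cover an elastic layer, in which the profile equation is both quasilinear and hyperbolic.

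The present work proves that **when $W''>0$ in both media, condition (1.1) is necessary and sufficient for the existence of a periodic Love wave in the fully nonlinear elastic model of [2]**. The hypothesis $W''>0$ is the convexity condition adopted there. No speed is excluded, and the equations are not truncated.

The existence problem has small divisors and loses derivatives. At a dense set of speeds its linearization also has an infinite-dimensional kernel. We keep the speed fixed and remove the resonances by varying the amplitude. This is possible because the rotation number of the characteristics reflected across the layer changes at second order in the amplitude.

Several tools are borrowed. The circle map of reflected characteristics goes back to John [11], and the use of a twist condition to Moser [12]. Reducing a quasilinear linearized operator by changes of variables follows Iooss, Plotnikov and Toland [13]. The estimate on products of small divisors in Section 5.4 adapts an idea of Berti and Bolle [14]. We use the standard calculus of tame maps [15].

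The paper is organized as follows. Section 2 recalls the linear theory. Section 3 formulates the nonlinear problem and proves necessity. Section 4 reduces the problem to the interface and computes its leading nonlinear coefficients. Section 5 inverts the linearized equations, and Section 6 constructs the waves. Section 7 contains a discussion.

## 2 Linear theory of Love waves and harmonic resonances

Let $Z$ denote depth. Medium $1$ occupies $0<Z<L$ and medium $2$ occupies $Z>L$. Medium $j$ has density $\rho_j>0$, shear modulus $2\mu_j>0$, and shear speed $c_j=\sqrt{2\mu_j/\rho_j}$. A travelling displacement in the $Y$-direction is written as
$$\mathsf u(X,Z,t)=k^{-1}u(x,z),\qquad x=k(X-vt),\quad z=kZ,\quad h=kL, \tag{2.1}$$
where $u$ is $2\pi$-periodic in $x$. Brackets $\langle\cdot\rangle$ denote the mean over a period.

When (1.1) holds, set
$$\Omega_1=\sqrt{v^2/c_1^2-1},\qquad \Omega_2=\sqrt{1-v^2/c_2^2},\qquad \mu_1\Omega_1+i\mu_2\Omega_2=b_0e^{i\phi},$$
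with $b_0>0$ and $0<\phi<\pi/2$. The continuous function
$$u_n=\cos nx\cdot\begin{cases}\cos n\Omega_1z,&z\le h,\\ \cos(n\Omega_1h)\,e^{-n\Omega_2(z-h)},&z\ge h,\end{cases} \tag{2.2}$$
solves the linear equations in each medium and is traction-free at $z=0$. The jump of $\mu_j\partial_zu_n$ at the interface, half-space minus layer, is $\ell_n(h)\cos nx$, where
$$\ell_n(h)=nb_0\sin(n\Omega_1h-\phi).$$
The $m$-th Love mode, $m=0,1,\dots$, is therefore $u_1$ with
$$h=h_0=\theta_0/\Omega_1,\qquad \theta_0=\phi+m\pi .$$
From now on, $u_n$, $\ell_n$ and $\ell_n'=d\ell_n/dh$ are evaluated at $h_0$, and $n$ is odd.

We have $\ell_n=\pm nb_0\sin((n-1)\phi)$. If $\phi/\pi$ is irrational, the numbers $\ell_n/n$ accumulate at zero. If it is rational, infinitely many of them vanish. In both cases,
$$\sin2\theta_0=\sin 2\phi>0. \tag{2.3}$$
Thus $\ell_3\neq0$, and at least one of $|\ell_n|$, $|\ell_{n+2}|$ is at least $\frac12b_0\sin2\phi$.

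## 3 Nonlinear hyperelastic Love waves

### 3.1 Equations of motion

Let medium $j$ have a smooth strain energy density $W_j(I)$, where $I=I_1-3$ and
$$W_j(0)=0,\qquad W_j'(0)=\mu_j,\qquad W_j''(0)=M_j.$$
The cubic Yeoh model is $W_j=\mu_jI+\frac12M_jI^2+\frac13A_jI^3$.

For an antiplane shear, $I=|\nabla\mathsf u|^2$. With hydrostatic pressure $2W_j'$, the first Piola–Kirchhoff stress is
$$\mathbf P=2W_j'\,(\mathbf e_Y\otimes\nabla\mathsf u+\nabla\mathsf u\otimes\mathbf e_Y).$$
The in-plane momentum equations then hold identically, and the traction on a horizontal plane is $2W_j'\mathsf u_Z\mathbf e_Y$. What remains is the equation $\rho_j\mathsf u_{tt}=2\operatorname{div}(W_j'\nabla\mathsf u)$ of [2]. Substituting (2.1) gives
$$\operatorname{div}\mathbf A_j(\nabla u)=0,\qquad \mathbf A_j(\nabla u)=W_j'(|\nabla u|^2)\nabla u-\mu_j\frac{v^2}{c_j^2}(u_x,0), \tag{3.1}$$
with the conditions
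$$u_z=0\ \text{ at } z=0,\qquad u \text{ and } W_j'u_z\ \text{ continuous at } z=h. \tag{3.2}$$

A **Love wave of speed $v$** is a nonzero $2\pi$-periodic solution of (3.1), (3.2), for some $h>0$, that is $C^2$ up to the boundary of each medium and for which $u$ and $\nabla u$ decay exponentially as $z\to\infty$. Each such wave solves the three-dimensional equations of incompressible elasticity exactly.

### 3.2 Necessity of the Love condition

In this subsection, assume that $W_j'\ge\mu_j$ everywhere and that $M_2>0$. Let $u$ be a Love wave. Multiplying (3.1) by $u$ and integrating gives
$$\int_0^\infty\big\langle W_j'u_z^2+(W_j'-\mu_jv^2/c_j^2)u_x^2\big\rangle\,dz=0. \tag{3.3}$$
Multiplying by $u_z$ instead shows that
$$\mathcal H_j=\big\langle 2W_j'u_z^2-W_j+\mu_j(v/c_j)^2u_x^2\big\rangle$$
is independent of $z$ in each medium. By decay, $\mathcal H_2=0$.

The integrand of $\mathcal H_j$ equals $\mu_ju_z^2+\mu_j(v^2/c_j^2-1)u_x^2+O(|\nabla u|^4)$. If $|v|>c_j$ and $\mathcal H_j=0$, the continuous function $z\mapsto\max_x|\nabla u|$ therefore takes no small positive value in medium $j$. If it is small somewhere in that medium, it vanishes throughout. In particular, $|v|>c_2$ forces $u=0$ in the half-space.

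The same conclusion holds for $|v|=c_2$. Suppose it does not, and let $z_*\in(h,\infty]$ be the supremum of the depths at which $u(\cdot,z)\not\equiv0$. Define
$$g=\langle u_z^2\rangle^{1/2},\qquad G(z)=\int_z^\infty g,\qquad J=-\langle W_2'uu_z\rangle .$$
Then $G>0$ for $z<z_*$, and $\langle u^2\rangle^{1/2}\le G$. As $z\uparrow z_*$, the gradient tends to zero uniformly, so $\mathcal H_2=0$ gives $M_2\langle|\nabla u|^4\rangle=(2+o(1))\mu_2g^2$. Consequently,
$$-J'=\big\langle\mu_2u_z^2+(W_2'-\mu_2)|\nabla u|^2\big\rangle=(3+o(1))\mu_2g^2,\qquad 0<J\le(1+o(1))\mu_2gG .$$
Near $z_*$ these imply $-J'G\ge-\frac52G'J$. Hence $J/G^{5/2}$ is nonincreasing there, and
$$G(z)-G(z+1)\le\Big(\int_z^\infty g^2\Big)^{1/2}\le CJ^{1/2}\le CG(z)^{5/4}.$$
Thus $G(z+1)/G(z)\to1$ as $z\uparrow z_*$. This is impossible if $z_*$ is finite, and it contradicts exponential decay if $z_*=\infty$.

For $|v|\ge c_2$ we now have $u=0$ and $\nabla u=0$ at the bottom of the layer, so $\mathcal H_1=0$. If $|v|>c_1$, the continuity argument above gives $u\equiv0$. If $|v|\le c_1$, identity (3.3) gives $u_z\equiv0$, and again $u\equiv0$. Therefore $|v|<c_2$. Knowing this, (3.3) also excludes $|v|\le c_1$.

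**Principal Result 1.** *If $W_j'\ge\mu_j$ for $j=1,2$ and $M_2>0$, then every Love wave, of any amplitude, satisfies $c_1<|v|<c_2$.*

## 4 Reduction to the interface

We now fix a speed satisfying (1.1) and a mode number $m$. The construction that follows does not use convexity.

### 4.1 The traction mismatch

Call $f$ *antiperiodic* if $f(x+\pi)=-f(x)$. Let $\mathcal X$ be the space of smooth, real, even, antiperiodic functions, with basis $\cos nx$ for odd $n\ge1$. Let $\mathcal E$ be the space of smooth, real, even, $\pi$-periodic functions. The $H^s$ norm is $\|\cdot\|_s$.

A map is *smooth tame* if it and each of its derivatives locally satisfy estimates of the form $\|P(f)\|_s\le C_s(1+\|f\|_{s+\nu})$ for all $s$, with $\nu$ independent of $s$. We use the standard facts that nonlinear differential operators, composition of functions, and inversion of diffeomorphisms are smooth tame, and that compositions of smooth tame maps are smooth tame [15, Part II].

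For small gradients, (3.1) is strictly hyperbolic in the layer, with $z$ as the evolution variable. For small antiperiodic $f$, let $u^f$ be its solution on $0\le z\le h_0+1$ with $u=f$ and $u_z=0$ at $z=0$.

In medium 2 the equation is elliptic. Antiperiodic functions have no zero harmonic, so the linear Dirichlet problem on $z>0$ is uniquely solvable in the weighted spaces $e^{-\Omega_2z/2}H^s$. The ordinary implicit function theorem gives a unique small solution in these spaces for small antiperiodic boundary data $g$. Let $\mathcal N(g)$ be its boundary value of $W_2'u_z$.

Both solution maps are smooth tame. The usual hyperbolic energy estimates and elliptic estimates, combined with Moser's product and commutator inequalities, are linear in the highest norm. Derivatives with respect to the data solve the linearized equations with sources formed from lower derivatives, and so obey estimates of the same kind.

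For $\zeta\in\mathcal E$ near $h_0$, define
$$\mathcal F(f,\zeta)=\mathcal N\big(u^f|_{z=\zeta(x)}\big)-(-\zeta',1)\cdot\mathbf A_1(\nabla u^f)\big|_{z=\zeta(x)} . \tag{4.1}$$
This map is smooth tame and odd in $f$, and it sends $\mathcal X$ to $\mathcal X$. **If $\zeta=h$ is constant, $f\ne0$, and $\mathcal F(f,h)=0$, the two solutions join to form a Love wave.** Nonconstant $\zeta$ will occur only during the iteration.

### 4.2 Cubic coefficients

Write $\mathcal L=\operatorname{diag}(\ell_n)$ and $\mathcal L'=\operatorname{diag}(\ell_n')$. Then
$$\mathcal F(f,h_0)=\mathcal Lf+\mathcal F_3(f)+\dots,$$
where $\mathcal F_3$ is cubic. Since $\mathcal F(\cdot,h_0)$ commutes with translations, $\mathcal F_3(\cos x)=\Gamma_1\cos x+\Gamma_3\cos3x$. Set
$$h_2=-\Gamma_1/\ell_1',\qquad f_3=-\Gamma_3/\ell_3 .$$
Translation invariance also gives
$$h_2\mathcal L'+D\mathcal F_3(\cos x)=\operatorname{diag}(\beta_n)+E, \tag{4.2}$$
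where $E_{nn'}=0$ unless $|n-n'|=2$. By tameness, all entries grow at most polynomially. Euler's identity gives $\beta_1=h_2\ell_1'+3\Gamma_1=-2h_2\ell_1'$.

For $f=a\cos x$ and $\zeta=h_0$, the symmetric matrix $\mathbf a=D\mathbf A_j(\nabla u)$ has the expansion
$$\mathbf a=\mathbf a^0+a^2\mathbf a^1+O(a^4),\qquad \mathbf a^1=M_j\big(|\nabla u_1|^2\,\mathrm{Id}+2\nabla u_1\otimes\nabla u_1\big).$$
Here $\mathbf a^0=\mu_1\operatorname{diag}(-\Omega_1^2,1)$ in the layer and $\mathbf a^0=\mu_2\operatorname{diag}(\Omega_2^2,1)$ below it. Define
$$Q=\int_0^\infty M_j\langle|\nabla u_1|^4\rangle\,dz,\qquad Q_n=\frac1{n^2}\int_0^\infty\langle\nabla u_n\cdot\mathbf a^1\nabla u_n\rangle\,dz .$$
Thus $Q_1=3Q$, and (2.2) gives
$$Q=\frac{M_1}{8\Omega_1}\int_0^{\theta_0}\!\big(3\cos^4\tau+2\Omega_1^2\sin^2\tau\cos^2\tau+3\Omega_1^4\sin^4\tau\big)d\tau+\frac{M_2\cos^4\phi}{32\,\Omega_2}\big(3+2\Omega_2^2+3\Omega_2^4\big). \tag{4.3}$$
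The half-space contributes $O(1/n)$ to $Q_n$. By the Riemann–Lebesgue lemma,
$$Q_n\to Q_\infty=\frac{M_1}4\int_0^{h_0}\big\langle(3+\Omega_1^2)u_{1x}^2+(1+3\Omega_1^2)u_{1z}^2\big\rangle\,dz .$$

To compute $\beta_n$, let $u_n+a^2\hat u_n+\dots$ be the variation of the solution in the direction $\cos nx$ of $f$. Apply Green's formula to this function and $u_n$ in both media. The terms of order $a^2$ give
$$n^2Q_n=-\tfrac12\cos(n\theta_0)\,[D\mathcal F_3(\cos x)]_{nn}+\ell_n\langle\hat u_n(\cdot,h_0)\cos nx\rangle .$$
In the layer, the $n$-th Fourier coefficient of $\hat u_n$ solves $y''+n^2\Omega_1^2y=O(n^2)$ with zero initial data. The last mean is therefore $O(n)$. Direct differentiation also gives $\cos(n\theta_0)\ell_n'=n^2\mu_1\Omega_1^2+O(n|\ell_n|)$. Taking first $n=1$ and then general $n$, we obtain
$$h_2=\frac{2Q}{\mu_1\Omega_1^2},\qquad \cos(n\theta_0)\,\beta_n=2n^2(Q-Q_n)+O(n|\ell_n|), \tag{4.4}$$
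uniformly in $n$.

### 4.3 Characteristic coordinates

For small $f\in\mathcal X$, let $\alpha_\pm(x,z)$ be constant along the two families of characteristics of $u^f$, with $\alpha_\pm(x,0)=x$. They solve transport equations and depend on $f$ in a smooth tame way. They are even in $f$ and equal $x\pm\Omega_1z$ at $f=0$.

Given a small, odd, $\pi$-periodic function $p$, put $\psi(\xi)=\xi+p(\xi)$. Define coordinates $(\xi,y)$ by
$$\alpha_\pm\big(\mathsf x(\xi,y),\mathsf z(\xi,y)\big)=\psi(\xi\pm y). \tag{4.5}$$
The free surface is $y=0$, and there $\mathsf x=\psi$.

For $\theta$ near $\theta_0$, the curve $y=\theta$ is a graph $z=\zeta(x)$. The symmetries $\alpha_\pm(x+\pi,z)=\alpha_\pm(x,z)+\pi$ and $\alpha_-(x,z)=-\alpha_+(-x,z)$ show that $\zeta\in\mathcal E$. Write $\mathsf x_\theta=\mathsf x(\cdot,\theta)$ and
$$\Delta_\theta p=\tfrac12\big[p(\cdot+\theta)-p(\cdot-\theta)\big],\qquad\text{so that}\quad \Delta_\theta\sin j\xi=\sin j\theta\,\cos j\xi .$$
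Then
$$\Omega_1\,\zeta\circ\mathsf x_\theta=\theta+\Delta_\theta p+\mathcal Q(f,p,\theta), \tag{4.6}$$
where $\mathcal Q$ is smooth tame, even in $f$, and zero at $f=0$.

For $f=a\cos x$, write $\alpha_\pm=x\pm\Omega_1z+a^2\hat\alpha_\pm+O(a^4)$. The characteristic equation $\nabla\alpha_\pm\cdot\mathbf a\nabla\alpha_\pm=0$ gives
$$2\mu_1(-\Omega_1^2\partial_x\pm\Omega_1\partial_z)\hat\alpha_\pm=-(1,\pm\Omega_1)\cdot\mathbf a^1(1,\pm\Omega_1).$$
The right side contains only the harmonics $0$ and $2$. Averaging in $x$ and integrating in $z$ determines the zero harmonic, and we find
$$\mathcal Q(a\cos x,0,\theta_0)=a^2(q_0+q_2\cos2\xi)+O(a^4),\qquad q_0=-\tfrac12\langle\hat\alpha_+-\hat\alpha_-\rangle\big|_{z=h_0}=\frac{2Q_\infty}{\mu_1\Omega_1}. \tag{4.7}$$
Define $p_2=-q_2/\sin2\theta_0$ and the *twist coefficient*
$$\kappa=\Omega_1h_2-q_0=\frac{2(Q-Q_\infty)}{\mu_1\Omega_1}.$$

### 4.4 Nondegenerate modes

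Call the pair $(v,m)$ **nondegenerate** if
$$Q\ne Q_\infty,\qquad\text{and}\qquad Q\neq Q_n\ \text{ for every odd } n\ge1 \text{ with }(n-1)\phi\in\pi\mathbb Z. \tag{4.8}$$
The case $n=1$ says that $Q\ne0$. For a nondegenerate pair, $h_2\ne0$ and $\kappa\neq0$. Moreover,
$$|\ell_n|+|\beta_n|\ge cn\qquad\text{for all odd } n\ge1, \tag{4.9}$$
with $c>0$. For large $n$ this follows from (4.4) and $Q_n\to Q_\infty$. For each of the finitely many other $n$, (4.4) and (4.8) show that $\ell_n$ and $\beta_n$ do not both vanish.

Suppose now that $M_1\ne0$. We claim that **for every speed in (1.1), all but finitely many modes are nondegenerate**. For $n\ge3$, the contribution of the layer to $Q_n$ is
$$\frac{M_1}{4\Omega_1}\int_0^{\phi+m\pi}\Big[(3\cos^2\tau+\Omega_1^2\sin^2\tau)\cos^2n\tau+\Omega_1^2(\cos^2\tau+3\Omega_1^2\sin^2\tau)\sin^2n\tau\Big]d\tau .$$
The contribution of the half-space does not depend on $m$. Integrating over full periods here and in (4.3) gives
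$$Q=Q\big|_{m=0}+\frac{m\pi M_1}{64\,\Omega_1}\big(9+2\Omega_1^2+9\Omega_1^4\big),$$
$$Q_n-Q=(Q_n-Q)\big|_{m=0}+\frac{3m\pi M_1}{64\,\Omega_1}\big(1+\Omega_1^2\big)^2,\qquad 3\le n\le\infty .$$
The values at $m=0$ are bounded uniformly in $n$, which proves the claim.

Also, **each fixed mode is nondegenerate at all but countably many speeds**. Indeed, $Q$ and $Q_\infty$ are real analytic in $v$. As $|v|\downarrow c_1$, the products $\Omega_1Q$ and $\Omega_1Q_\infty$ tend to $\frac9{64}(m+\frac12)\pi M_1$ and $\frac{12}{64}(m+\frac12)\pi M_1$. Thus $Q$ and $Q-Q_\infty$ have only isolated zeros. Since $\phi$ is strictly monotone in $|v|$, the ratio $\phi/\pi$ is rational at only countably many speeds.

## 5 The rescaled problem and its linearization

Fix a nondegenerate pair and a number $\gamma\in(0,1)$. Constants denoted $C_0$ depend only on the materials, $v$ and $m$. Other constants may depend on $\gamma$, and on the numbers $R$ and $n_*$ introduced below, but not on the small parameter $\varepsilon$.

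The integer $\nu\ge1$ denotes a loss of derivatives. It is increased finitely many times and is independent of $s,\gamma,R,n_*,\varepsilon$.

### 5.1 Parameters and unknowns

We seek waves of amplitude close to $\varepsilon r$, with $r\in[1,2]$. Put
$$\theta=\theta_0+\kappa\varepsilon^2r^2,\qquad \Lambda=\operatorname{diag}(\Lambda_n),\qquad \Lambda_n=\ell_n+\varepsilon^2r^2\beta_n .$$
Let $G_0$ be the set of $r\in[1,2]$ for which
$$|\Lambda_n|\ge\gamma\varepsilon^2/n\quad(n\text{ odd}),\qquad |\sin j\theta|\ge\gamma\varepsilon^2j^{-3/2}\quad(j\ge1). \tag{5.1}$$

If the $n$-th condition of the first kind fails for some $r$, then $|\ell_n|\le\varepsilon^2(1+4|\beta_n|)$. For small $\varepsilon$, (4.9) then gives $|\beta_n|\ge cn/4$. This condition therefore removes measure at most $C_0\gamma n^{-2}$. The $j$-th condition of the second kind removes at most $C_0(1+j\varepsilon^2)$ intervals, each of length at most $C_0\gamma j^{-5/2}$. Summing,
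$$\big|[1,2]\setminus G_0\big|\le C_0\gamma . \tag{5.2}$$
No arithmetic property of $\phi$ has been used.

On $G_0$ define
$$K_1=\varepsilon^2\Lambda^{-1},\qquad K_2=\varepsilon^2\Delta_\theta^{-1},$$
where $K_2$ maps mean-zero elements of $\mathcal E$ to odd functions. By (5.1), these Fourier multipliers and their difference quotients in $r$ have polynomial bounds that are uniform in $\varepsilon$.

The unknown is $U=(w,\chi)$, with $w\in\mathcal X$, $\chi\in\mathcal E$ and $\langle\chi\rangle=0$. Set
$$f=\varepsilon F,\qquad F=r\cos x+\varepsilon^2r^3f_3\cos3x+K_1w,\qquad p=\varepsilon^2r^2p_2\sin2\xi+K_2\chi .$$
Write the graph determined by (4.6) as $\zeta=h_0+\varepsilon^2H$. Then
$$\Omega_1H\circ\mathsf x_\theta=\kappa r^2+r^2p_2\sin2\theta\cos2\xi+\chi+\varepsilon^{-2}\mathcal Q(\varepsilon F,p,\theta). \tag{5.3}$$
Taylor's formula gives
$$\varepsilon^{-3}\mathcal F(\varepsilon F,h_0+\varepsilon^2H)=\varepsilon^{-2}\mathcal LF+\mathcal G(F,H,\varepsilon).$$
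Both $\mathcal G$ and $\varepsilon^{-2}\mathcal Q(\varepsilon F,p,\theta)$ are smooth tame up to $\varepsilon=0$ and even in $\varepsilon$. For constant $H$, we have $\mathcal G(F,H,0)=H\mathcal L'F+\mathcal F_3(F)$.

The equation to be solved says that the tractions match and the interface is flat:
$$\Phi(U):=\big(\varepsilon^{-2}\mathcal LF+\mathcal G(F,H,\varepsilon),\ \ H-\langle H\rangle\big)=0 . \tag{5.4}$$
The apparent singularity in $\varepsilon$ cancels, since
$$\varepsilon^{-2}\mathcal LF=r^3\ell_3f_3\cos3x+w-r^2\operatorname{diag}(\beta_n)K_1w .$$

Thus $\Phi$ is a fixed smooth tame function of $(U,K_1w,K_2\chi,r,\varepsilon)$, even in $\varepsilon$. At $U=0$ and $\varepsilon=0$, the choices of $\kappa$ and $p_2$ give $H=r^2h_2$. The choices of $h_2$ and $f_3$ then give $\Phi=0$. It follows that, when $\|U\|_{2\nu}$ and $\|V\|_{2\nu}$ are small,
$$\begin{gathered}\|\Phi(U)\|_s\le C_s(\varepsilon^2+\|U\|_{s+\nu}),\qquad \|\Phi'(U)V\|_\nu\le C\|V\|_{2\nu},\\ \|\Phi(U+V)-\Phi(U)-\Phi'(U)V\|_\nu\le C\|V\|_{2\nu}^2 .\end{gathered} \tag{5.5}$$

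For families defined on a subset of $G_0$, let $\|\cdot\|_s^{\rm Lip}$ be the supremum of the $H^s$ norm plus the $H^s$ Lipschitz constant in $r$. The bounds on $K_1,K_2$ and the mean value theorem show that (5.5) also holds in these norms.

### 5.2 An approximate inverse

Fix $R\ge0$, and assume that $r\in G_0$ and $\|U\|_\nu\le R\varepsilon^2$. Put $P_s=1+\varepsilon^{-2}\|U\|_{s+\nu}$. For a function $g$ and a linear operator $T$, respectively, the notation $\mathcal O(\varepsilon^l)$ means that for all $s\ge0$,
$$\|g\|_s\le C_s\varepsilon^lP_s,\qquad\qquad \|Tg\|_s\le C_s\varepsilon^l\big(\|g\|_{s+\nu}+P_s\|g\|_\nu\big).$$
After increasing $\nu$, these symbols multiply in the usual way.

We have $F=r\cos x+\mathcal O(\varepsilon^2)$, $H=r^2h_2+\mathcal O(\varepsilon^2)$ and $p=\mathcal O(\varepsilon^2)$. By (4.2), the main operator to be inverted is
$$\mathcal A:=\varepsilon^{-2}D_f\mathcal F(f,\zeta)=\varepsilon^{-2}\Lambda+r^2E+\mathcal O(\varepsilon^2). \tag{5.6}$$

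The entries of $K_1$ satisfy $\ell_nK_{1,n}=\varepsilon^2(1-r^2\beta_nK_{1,n})$. By the observation after (2.3), one of any two neighbouring entries is therefore bounded by $C\varepsilon^2n^\nu$. Since $E$ couples only neighbours, $K_1EK_1=\mathcal O(\varepsilon^2)$. Hence
$$(K_1-r^2K_1EK_1)\mathcal A=\mathrm{Id}-r^4(K_1E)^2+\mathcal O(\varepsilon^2)=\mathrm{Id}+\mathcal O(\varepsilon^2).$$
For every $g\in\mathcal X$ we thus have
$$g=\mathcal O(1)\,\mathcal Ag+\mathcal O(\varepsilon^2)\,g . \tag{5.7}$$
The last term loses derivatives, so a separate estimate is needed for high harmonics.

### 5.3 A normal form for high harmonics

We show that
$$\varepsilon^2\mathcal A=T_1\mathcal MT_2,\qquad \mathcal M_{nn'}=\sin(n\theta-\bar\varphi)\,\delta_{nn'}+S_{nn'}/n', \tag{5.8}$$
in the cosine basis. Here $T_1,T_2$ are isomorphisms of $\mathcal X$ with $T_i^{\pm1}=\mathcal O(1)$ and $\|T_2g\|_0\le C\|g\|_1$. The number $\bar\varphi$ is $\phi+O(\varepsilon^2)$, and
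$$|S_{nn'}|\le C_s\varepsilon^2P_s\,(1+|n-n'|)^{-s}\qquad\text{for all }s\ge0. \tag{5.9}$$

**Change of variables.** The linearized equation in either medium is $\operatorname{div}(\mathbf a\nabla\dot u)=0$. A change of variables with Jacobian matrix $\mathbf J$ replaces $\mathbf a$ by $(\det\mathbf J)\mathbf J^{-1}\mathbf a\mathbf J^{-T}$, which has the same determinant.

Since $\xi\pm y$ are characteristic, the layer problem becomes
$$(b\dot u_y)_y=(b\dot u_\xi)_\xi,\qquad \dot u_y|_{y=0}=0,\qquad b=\sqrt{-\det\mathbf a}.$$
In the half-space, put $x=\mathsf x_\theta(\xi)$ and measure $z$ from its boundary. Let $\tilde{\mathbf a}$ be the resulting matrix, let $\tilde b=\sqrt{\det\tilde{\mathbf a}}\,|_{z=0}$, and let $\mathcal D$ be the map from Dirichlet data to the boundary value of $(\tilde{\mathbf a}\nabla\dot u)\cdot\mathbf e_z$. Define
$$\mathcal P:\ \dot u|_{y=0}\longmapsto\big(\mathcal D\dot u-b\dot u_y\big)\big|_{y=\theta}.$$
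Then $\mathsf x_\theta'\,(D_f\mathcal F\,g)\circ\mathsf x_\theta=\mathcal P(g\circ\psi)$.

For the moment, regard $\theta$ and
$$\mathbf c=(b-\mu_1\Omega_1,\ \tilde{\mathbf a}-\mathbf a^0,\ \sigma)$$
as independent data. Here $\sigma(\xi)$ is an auxiliary function, and $b$ is given on a fixed strip slightly deeper than $\theta_0$. We allow $\mathbf c$ to be complex, $\pi$-periodic in $\xi$, and small in $C^{k_0}$ for a fixed large $k_0$. Operators act on all antiperiodic functions. We write $e_n=e^{in\xi}$, $D=-i\partial_\xi$, and $\pm=\operatorname{sgn}n$.

**The layer.** The function $\omega=b^{1/2}\dot u$ satisfies $\omega_{yy}-\omega_{\xi\xi}=\mathsf m\omega$, with $\mathsf m=b^{-1/2}(\partial_y^2-\partial_\xi^2)b^{1/2}$. If $\omega_0$ is its surface value, Duhamel's formula reads
$$\omega(y)=\cos(y|D|)\omega_0+\frac{\sin(y|D|)}{|D|}\Big(\frac{b_y}{2b}\Big|_{y=0}\omega_0\Big)+\int_0^y\frac{\sin((y-y')|D|)}{|D|}(\mathsf m\omega)(y')\,dy'. \tag{5.10}$$
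Hence $\omega(\theta)-\cos(\theta|D|)\omega_0$ is one derivative smoother than $\omega_0$, and $\omega_y(\theta)+|D|\sin(\theta|D|)\omega_0$ is as smooth as $\omega_0$. The bounds are uniform for data in $H^{1/2}$ or $H^{3/2}$.

**The half-space.** The operator $\mathcal D+\tilde b|D|$ is uniformly bounded on $H^{1/2}$. To see this, set $\lambda_\pm=(\tilde b\pm i\tilde a^{12})/\tilde a^{22}$ at $z=0$. The function $e^{in\xi-|n|\lambda_\pm(\xi)z}$ has boundary value $e_n$ and boundary flux exactly $-\tilde b|n|e_n$.

Its residual in the differential equation has the form $e_n\mathsf r_n(\xi,z)$, with
$$|\partial_\xi^l\mathsf r_n|\le C|n|e^{-c|n|z},\qquad l\le2,$$
because every surviving term of order $n^2$ carries a factor $O(z)$. Expand $\mathsf r_n$ in a Fourier series in $\xi$ and apply Parseval's identity to each term. This gives
$$\Big\|\sum_n g_ne_n\mathsf r_n\Big\|_{L^2}\le C\Big\|\sum_n g_ne_n\Big\|_{1/2}.$$
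By the Lax–Milgram theorem and elliptic regularity, the correction with zero boundary data is bounded in $H^2$. Its boundary flux is then bounded in $H^{1/2}$, as claimed.

**The reflection phase.** Write $b(\cdot,\theta)=\mathsf b\cos\varphi$ and $\tilde b=\mathsf b\sin\varphi$, with $(\mathsf b,\varphi)$ near $(b_0,\phi)$. Let $\equiv$ denote equality modulo operators uniformly bounded on $H^{1/2}$. The preceding two steps give
$$\mathcal P_1:=\mathsf b^{-1}b(\cdot,\theta)^{1/2}\,\mathcal P\,b(\cdot,0)^{-1/2}\equiv\big(\cos\varphi\,\sin(\theta|D|)-\sin\varphi\,\cos(\theta|D|)\big)|D| .$$

Let $B_\sigma e_n=e^{\pm i\sigma}e_n$ and $\sigma_+=\frac12[\sigma(\cdot+\theta)+\sigma(\cdot-\theta)]$. On positive and negative frequencies, $e^{i\theta|D|}$ is translation by $\theta$ and $-\theta$, respectively. Commutators of the two frequency projections with $C^{k_0}$ functions gain a derivative. Therefore $\mathcal P_1B_\sigma\equiv\mathcal P_0$, where
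$$\mathcal P_0e_n=|n|\,e^{\pm i\sigma_+}\sin\big(|n|\theta-\varphi+\Delta_\theta\sigma\big)\,e_n .$$

For small $\sigma$, the operator $B_{\sigma_+}$ is invertible by a Neumann series. Thus
$$\mathcal S[\mathbf c,\theta]=B_{\sigma_+}^{-1}(\mathcal P_1B_\sigma-\mathcal P_0)$$
is uniformly bounded on $H^{1/2}$. In the formulas above, a $\theta$-derivative either falls on a coefficient or costs one power of $|D|$. Hence $\partial_\theta\mathcal S$ is uniformly bounded from $H^{3/2}$ to $H^{1/2}$. Each construction is holomorphic in $\mathbf c$, and $\mathcal S[0,\theta]=0$.

**Decay of the matrix entries.** In the basis $e_n$, the $H^{1/2}$ bound gives $|\mathcal S_{nn'}|\le C(1+|n-n'|)^{1/2}$. Translating the coefficients gives
$$\mathcal S_{nn'}[\mathbf c(\cdot+\tau),\theta]=e^{i(n-n')\tau}\mathcal S_{nn'}[\mathbf c,\theta].$$
Differentiate this identity repeatedly at $\tau=0$. On a smaller ball, Cauchy's estimates bound the derivatives with respect to $\mathbf c$. Interpolation bounds each product $\prod_i\|\partial_\xi^{l_i}\mathbf c\|_{C^{k_0}}$ with $\sum_i l_i=l$ by $C_l\|\mathbf c\|_{C^{k_0+l}}$. Together with $\mathcal S[0,\theta]=0$, this yields
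$$|\mathcal S_{nn'}|\le C_s\|\mathbf c\|_{C^{k_0+s+1}}(1+|n-n'|)^{-s}. \tag{5.11}$$
The same argument applies to $B_\sigma^{\pm1}-\mathrm{Id}$, so $B_\sigma^{\pm1}$ obey tame bounds. Cauchy's estimates also give
$$\|D_{\mathbf c}\mathcal S_{nn'}\|\le C,\qquad |\partial_\theta\mathcal S_{nn'}|\le C|n|\,\|\mathbf c\|_{C^{k_0}}\qquad\text{when }|n'|=|n|. \tag{5.12}$$

**Choice of $\sigma$.** Return to the actual coefficients. The first two components of $\mathbf c$ are $\mathcal O(\varepsilon^2)$. The phase $\varphi$ lies in $\mathcal E$, is even in $f$, and equals $\phi$ at $f=0$ for every $p$. Its leading correction is quadratic in $\nabla u_1$. Thus, for constants $\varphi_0$ and $\varphi_2$,
$$\varphi=\phi+\varepsilon^2r^2(\varphi_0+\varphi_2\cos2\xi)+\mathcal O(\varepsilon^4).$$

Choose $\bar\varphi=\langle\varphi\rangle$ and $\sigma=\Delta_\theta^{-1}(\varphi-\bar\varphi)$. The second harmonic has no small divisor, by (2.3). On the remainder, $\Delta_\theta^{-1}=\varepsilon^{-2}K_2$. Hence $\sigma=\mathcal O(\varepsilon^2)$. Since $\sigma$ is odd, $B_\sigma$ and $B_{\sigma_+}$ preserve $\mathcal X$.

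With this choice, $\mathcal P_0=B_{\sigma_+}\sin(\theta|D|-\bar\varphi)|D|$. This proves (5.8) and (5.9), with $S_{nn'}=\mathcal S_{nn'}+\mathcal S_{n,-n'}$ and
$$T_2g=|D|B_\sigma^{-1}\big(b(\cdot,0)^{1/2}\,g\circ\psi\big),\qquad T_1g=\Big(\frac{\mathsf b\,B_{\sigma_+}g}{\mathsf x_\theta'\,b(\cdot,\theta)^{1/2}}\Big)\circ\mathsf x_\theta^{-1}.$$

**Dependence on the parameters.** Denote the diagonal entries by $d_n(U,r)=\mathcal M_{nn}$. For two admissible arguments $U$ and $\tilde U$, (5.12) gives
$$|d_n(U,r)-d_n(\tilde U,r)|\le C\|U-\tilde U\|_\nu, \tag{5.13}$$
uniformly in $n$.

If $\|U\|_\nu^{\rm Lip}\le R\varepsilon^2$, the expansions of $\mathbf c$ and $\varphi$ also hold in Lipschitz norms, for the same reason as (5.5). By (5.12), it follows that
$$\bar\varphi\ \text{ and }\ S_{nn}/n\ \text{ have Lipschitz constants at most } C\varepsilon^2\text{ in } r,\text{ uniformly in } n. \tag{5.14}$$

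### 5.4 Inversion at a fixed interface

Assume now that, for some fixed $n_*$,
$$|d_n(U,r)|\ge\gamma\varepsilon^2n^{-3/2}\qquad\text{for all odd } n\ge n_*. \tag{5.15}$$
Set $\mathsf d_n=\max(|d_n|,\gamma\varepsilon^2n^{-3/2})$. For $j=|n-n'|>0$, conditions (5.1) and (5.9) give
$$\gamma\varepsilon^2j^{-3/2}\le|\sin(n\theta-\bar\varphi)|+|\sin(n'\theta-\bar\varphi)|\le\mathsf d_n+\mathsf d_{n'}+\frac{C\varepsilon^2}{\min(n,n')}.$$

If $\min(n,n')\ge C_1j^{3/2}$ with $C_1$ large, then one of $\mathsf d_n,\mathsf d_{n'}$ is at least $\frac14\gamma\varepsilon^2j^{-3/2}$, and the other is at least $\gamma\varepsilon^2(2n')^{-3/2}$. Otherwise $n,n'\le Cj^{3/2}$, and both are at least $c\varepsilon^2j^{-9/4}$. In either case,
$$\mathsf d_n\mathsf d_{n'}\ge c\,\varepsilon^4(n')^{-3/2}j^{-5}. \tag{5.16}$$

Write $\mathcal M=\mathsf d^{1/2}(\Sigma+\mathcal K)\mathsf d^{1/2}$. Here $\mathsf d=\operatorname{diag}(\mathsf d_n)$, and $\Sigma$ is the diagonal matrix of signs of the $d_n$, with sign $+1$ at zero. By (5.15), the diagonal entries of $\mathcal K$ vanish for $n\ge n_*$, and the others are at most $1$ in modulus. Combining (5.9) and (5.16),
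$$|\mathcal K_{nn'}|\le C_sP_s\,(n')^{-1/4}(1+|n-n'|)^{-s}.$$

Young's convolution inequality now gives $\|\mathcal Kg\|_s\le C_s(\|g\|_{s-1/4}+P_s\|g\|_0)$. By interpolation,
$$\|g\|_s\le C_s\big(\|(\Sigma+\mathcal K)g\|_s+P_s\|g\|_0\big).$$
Moreover, $\mathcal K$ is compact on $L^2$, and an $L^2$ solution of $(\Sigma+\mathcal K)g=\tilde g$ is smooth whenever $\tilde g$ is. By the Fredholm alternative, $\mathcal A$ is bijective on $\mathcal X$ as soon as it is injective.

Since $\gamma\varepsilon^2n^{-3/2}\le\mathsf d_n\le2$, undoing the transformations gives
$$\|g\|_s\le C_s\big(\|\mathcal Ag\|_{s+\nu}+P_s\|\mathcal Ag\|_\nu+\varepsilon^{-1}P_s\|g\|_1\big). \tag{5.17}$$
On the other hand, (5.7) gives, for a fixed index $s_1$,
$$\|g\|_1\le C\|\mathcal Ag\|_{s_1}+C\varepsilon^2\|g\|_{s_1}.$$
Insert (5.17) with $s=s_1$ and increase $\nu$. The result is
$$\|g\|_1\le C\|\mathcal Ag\|_\nu+C\varepsilon\|g\|_1 .$$
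For small $\varepsilon$ the last term is absorbed. Thus $\mathcal A$ is invertible, and (5.17) gives $\mathcal A^{-1}=\mathcal O(\varepsilon^{-1})$. Substituting this bound into the identity preceding (5.7) gives $\mathcal A^{-1}=\mathcal O(1)$. A second substitution gives
$$\mathcal A^{-1}=K_1+\mathcal O(\varepsilon^2). \tag{5.18}$$

### 5.5 Inversion of the full system

Dots denote variations at fixed $r$. With $\mathcal B=D_H\mathcal G=\mathcal O(1)$, the equation $\Phi'(U)\dot U=(g_1,g_2)$ reads
$$\dot H=g_2+\eta,\qquad \dot F=\mathcal A^{-1}(g_1-\mathcal B\dot H), \tag{5.19}$$
where $\eta$ is an unknown real constant.

To relate $\dot H$ to $\dot p$, differentiate $\alpha_\pm(x,\zeta(x))=\psi(\xi\pm\theta)$ at fixed $x$ and eliminate $\dot\xi$. This gives
$$\varepsilon^{-2}\Delta_\theta\Big(\frac{\dot p}{\psi'}\Big)=\mathcal C(\dot F,\dot H):=\frac12\sum_\pm\pm\frac{\varepsilon^{-2}\dot\alpha_\pm+\dot H\,\partial_z\alpha_\pm}{\psi'(\xi\pm\theta)}, \tag{5.20}$$
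with the numerators evaluated on $y=\theta$. The coefficient of $\dot H$ is $\Omega_1+\mathcal O(\varepsilon^2)$, so (5.20) is equivalent to the linearization of (5.3).

Because $\alpha_\pm$ is even in $f$, we have $\mathcal C=\mathcal O(1)$. Its values lie in $\mathcal E$. Equation (5.20) is therefore solvable for an odd $\dot p$ exactly when $\langle\mathcal C\rangle=0$, and its unique solution is then $\dot p=\psi'K_2\mathcal C$.

After substitution of (5.19), the condition $\langle\mathcal C\rangle=0$ is a scalar linear equation for $\eta$. We have $\mathcal B1=r\ell_1'\cos x+\mathcal O(\varepsilon^2)$ and $K_1\cos x=\cos x/(r^2\beta_1)$. Since $\beta_1=-2h_2\ell_1'$, formula (5.18) yields
$$-\mathcal A^{-1}\mathcal B1=\frac{\cos x}{2rh_2}+\mathcal O(\varepsilon^2).$$
By (4.7), the coefficient of $\eta$ is
$$\big\langle\mathcal C(-\mathcal A^{-1}\mathcal B1,\,1)\big\rangle=\Omega_1-\frac{q_0}{h_2}+O(\varepsilon^2)=\frac{\kappa}{h_2}+O(\varepsilon^2),$$
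which is bounded away from zero. Hence $\eta,\dot H,\dot F,\dot p$ are uniquely determined by $\mathcal O(1)$ operators acting on $(g_1,g_2)$.

It remains to bound $\dot w=K_1^{-1}\dot F$ and $\dot\chi=K_2^{-1}\dot p$. By (5.6), $\dot w=g_1-\mathcal B\dot H+\mathcal O(1)\dot F$. Differentiating (5.3) expresses $\dot\chi$ through $\mathcal O(1)$ operators acting on $\dot H,\dot F,\dot p$. We have proved that, under (5.15) and for small $\varepsilon$, the operator $\Phi'(U)$ is bijective and
$$\|\Phi'(U)^{-1}g\|_s\le C_s\big(\|g\|_{s+\nu}+\varepsilon^{-2}\|U\|_{s+\nu}\|g\|_\nu\big),\qquad s\ge0. \tag{5.21}$$

For a family with $\|U\|^{\rm Lip}_\nu\le R\varepsilon^2$ satisfying (5.15), the same estimate holds in Lipschitz norms after a last increase of $\nu$. This follows from
$$T(r)^{-1}-T(r')^{-1}=T(r)^{-1}\big(T(r')-T(r)\big)T(r')^{-1},\qquad T=\Phi'(U),$$
because the difference quotients of $T$ obey tame bounds uniform in $\varepsilon$.

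## 6 Existence of exact nonlinear Love waves

### 6.1 The excluded amplitudes

Let $U$ be a family on a subset of $G_0$ with $\|U\|_\nu^{\rm Lip}\le R\varepsilon^2$. If $|d_n|<2\gamma\varepsilon^2n^{-3/2}$, then $n\theta-\bar\varphi$ lies within $\pi/4$ of a multiple of $\pi$. At most $C_0(1+n\varepsilon^2)$ multiples occur as $r$ varies.

By (5.14), there is a threshold $n_*(R)$, independent of $\varepsilon$, such that for $n\ge n_*(R)$,
$$|d_n(U(r),r)-d_n(U(r'),r')|\ge|\kappa|\,n\varepsilon^2|r-r'|$$
whenever $r$ and $r'$ correspond to the same multiple. Consequently,
$$\big|\{r:\ |d_n(U(r),r)|<2\gamma\varepsilon^2n^{-3/2}\}\big|\le C_0\gamma n^{-3/2},\qquad n\ge n_*(R). \tag{6.1}$$

### 6.2 The iteration

Write $|\cdot|_s=\varepsilon^{-2}\|\cdot\|_s^{\rm Lip}$.

**The first step.** Take $U=0$ and $R=0$. Let $G_1\subset G_0$ be the set on which (5.15) holds with $n_*=n_*(0)$, and define $U_1=-\Phi'(0)^{-1}\Phi(0)$ on $G_1$. By (5.5) and (5.21),
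$$|U_1|_s\le C_s\quad\text{for all } s,\qquad |\Phi(U_1)|_\nu\le C\varepsilon^2 .$$
Now fix $R$, independently of $\varepsilon$, so that $|U_1|_{2\nu}\le R-1$.

**The later steps.** Put $N_1=\varepsilon^{-1/(10\nu)}$ and $N_{i+1}=N_i^{3/2}$. Let $\Pi_i$ be the projection onto harmonics at most $N_i$. Given $U_i$ on $G_i$, define
$$G_{i+1}=\big\{r\in G_i:\ |d_n(U_i(r),r)|\ge(1+2^{-i})\gamma\varepsilon^2n^{-3/2}\ \text{ for all odd } n\ge n_*(R)\big\}.$$
On this closed set, let
$$V_i=-\Phi'(U_i)^{-1}\Phi(U_i),\qquad U_{i+1}=U_i+\Pi_iV_i .$$

We prove by induction that
$$|U_i|_{2\nu}\le R,\qquad |\Phi(U_i)|_\nu\le N_i^{-10\nu}. \tag{6.2}$$
Both bounds hold for $i=1$ when $\varepsilon$ is small. If they hold up to index $i$, then (5.5) and (5.21) give
$$|V_i|_0\le CN_i^{-10\nu},\qquad |V_i|_s\le C_s(1+|U_i|_{s+2\nu}).$$

For $s\ge2\nu$ and $l\le i$, it follows that $1+|U_{l+1}|_s\le C_sN_l^{2\nu}(1+|U_l|_s)$. We have $\prod_{l<i}N_l\le N_i^2$, and $C_s^{\,i}\le C_s'N_i^\nu$ uniformly for $N_1\ge2$. Hence
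$$|V_i|_s\le C_sN_i^{5\nu}\quad\text{for all } s,\qquad |U_{i+1}-U_i|_{2\nu}\le CN_i^{-8\nu}. \tag{6.3}$$

For small $\varepsilon$ the increments sum to less than $1$, which gives the first bound in (6.2) at index $i+1$. For the second, use (5.5) and then (6.3) with $s=23\nu$:
$$|\Phi(U_{i+1})|_\nu\le C|(\mathrm{Id}-\Pi_i)V_i|_{2\nu}+C|\Pi_iV_i|_{2\nu}^2\le CN_i^{-16\nu}\le N_{i+1}^{-10\nu}.$$
This completes the induction.

**Convergence.** Interpolation gives
$$|V_i|_s\le C|V_i|_0^{1/2}|V_i|_{2s}^{1/2}\le C_sN_i^{-5\nu/2}.$$
On $G_\infty=\bigcap_iG_i$, the sequence $U_i$ therefore converges in every norm. Its limit satisfies
$$\Phi(U_\infty)=0,\qquad \|U_\infty\|_s^{\rm Lip}\le C_s\varepsilon^2\quad\text{for all } s.$$

**The measure of $G_\infty$.** By (6.1), each of $G_0\setminus G_1$ and $G_1\setminus G_2$ has measure at most $C_0\gamma$. For $i\ge2$ and $n\le N_{i-1}$, estimates (5.13) and (6.3) give
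$$|d_n(U_i,r)-d_n(U_{i-1},r)|\le C\varepsilon^2N_{i-1}^{-8\nu}\le2^{-i}\gamma\varepsilon^2n^{-3/2}.$$
These indices remove nothing from $G_i$. Summing (6.1) over $n>N_{i-1}$ yields $|G_i\setminus G_{i+1}|\le C_0\gamma N_{i-1}^{-1/2}$. Together with (5.2), this proves
$$|G_\infty|\ge1-C_0\gamma,$$
with $C_0$ independent of $\gamma$.

### 6.3 The waves and their speeds

For $r\in G_\infty$, equation (5.4) says that $\zeta$ is a constant $h$ and that $\mathcal F(f,h)=0$. Section 4.1 then provides a Love wave, with
$$f=\varepsilon r\cos x+O(\varepsilon^3),\qquad h=h_0+\varepsilon^2r^2h_2+O(\varepsilon^4).$$
Let $a$ be the coefficient of $\cos x$ in $f$. The map $r\mapsto a/\varepsilon$ differs from the identity by $O(\varepsilon^2)$ in the Lipschitz norm, so it changes measures by a factor $1+O(\varepsilon^2)$. Since $\gamma$ is arbitrary, we obtain the following.

**Principal Result 2.** *Let $c_1<|v|<c_2$, and let $(v,m)$ be nondegenerate in the sense of (4.8). For every $\delta>0$ and all sufficiently small $\varepsilon$, there is a closed set of amplitudes $a\in[\varepsilon,2\varepsilon]$, of measure at least $(1-\delta)\varepsilon$, for which a Love wave of speed exactly $v$ exists. The wave is $C^\infty$ up to the boundary of each medium, and its surface profile has first Fourier coefficient $a$. Moreover,*
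$$u(x,0)=a\cos x+O(a^3)\ \text{ in every } H^s,\qquad kL=\frac{\phi+m\pi}{\Omega_1}+\frac{2Q}{\mu_1\Omega_1^2}\,a^2+O(a^4), \tag{6.4}$$
*where $Q$ is given by (4.3) and the constants may depend on $\delta$. In particular, the amplitudes of Love waves of speed $v$ have density one at $a=0^+$.*

*If $M_1\ne0$, the nondegeneracy hypothesis holds at every such speed for all but finitely many $m$. For each fixed $m\ge0$, it holds at all but countably many speeds.*

The last two assertions were proved in Section 4.4. If $W_j''>0$ on $[0,\infty)$, then $W_j'\ge\mu_j$ and $M_j>0$, so Principal Results 1 and 2 both apply.

**Principal Result 3.** *Let the layer and the half-space be incompressible generalized neo-Hookean materials with smooth strain energy densities satisfying $W_j''>0$ on $[0,\infty)$. For any layer thickness and any densities, the nonlinear problem (3.1), (3.2) has a Love wave of speed $v$ if and only if*
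$$c_1<|v|<c_2 .$$
*In particular, this holds for the cubic Yeoh model with $\mu_j>0$, $M_j>0$ and $A_j\ge0$.*

## 7 Discussion

The inequality (1.1), observed numerically for nonlinear transient waves in [2], has been shown to describe exactly the speeds of periodic Love waves in the same elastic model. Under the convexity assumption, no finite amplitude produces such a wave outside this range, and no harmonic resonance removes a speed from it.

Formula (6.4) is an amplitude-dependent dispersion relation of the kind obtained formally in [3, 5], here established for exact solutions. Unlike the exact waves of [8], these solve an equation that remains quasilinear. The existence statement requires only $M_1\ne0$, so it also covers strain-softening layers and a neo-Hookean half-space.

The waves constructed here have small amplitude, and the proof gives a Cantor-like set of amplitudes rather than a continuous branch. Their stability is not addressed. Neither are the viscoelastic equations or the large-time speeds of transient fronts considered in [2]. Further problems include the construction of large-amplitude waves and the extension to strain energies depending on $I_2$, for which the pressure must satisfy an additional compatibility condition.
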